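# Hilbert's seventeenth problem fails for enveloping algebras and holds for the first Weyl algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmüdgen asked whether an element $a$ of an enveloping algebra that is nonnegative in all unitary representations has a denominator $c\neq0$ making $c^*ac$ a sum of hermitian squares. We show that the answer is no. It fails for every nontrivial simply connected semisimple group with finite centre, except possibly $SU(2)$. We also answer his companion question affirmatively for the first Weyl algebra, without any strict positivity or ellipticity assumption.

## 1. Introduction

For a complex $*$-algebra $A$, let $\Sigma A^2$ be the set of finite sums $\sum b_j^*b_j$. For a real Lie algebra $\mathfrak g$, let $U=U(\mathfrak g)$ be the complex enveloping algebra, with $X^*=-X$ for $X\in\mathfrak g$. Let $\mathcal W(d)$ be the Weyl algebra of differential operators with polynomial coefficients on $\mathbb R^d$, with the formal adjoint as involution.

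Schmüdgen posed the following versions of Hilbert's seventeenth problem [S3, §4.1, Examples 2 and 3, and the closing list of problems].

**(E)** Let $G$ be simply connected with Lie algebra $\mathfrak g$. Suppose $a=a^*\in U$ satisfies $d\pi(a)\ge0$ for every irreducible unitary representation $\pi$ of $G$. Is $c^*ac\in\Sigma U^2$ for some $c\ne0$?

**(W$_d$)** Suppose $a=a^*\in\mathcal W(d)$ is nonnegative on the Schwartz space $\mathcal S(\mathbb R^d)$. Is $c^*ac\in\Sigma\mathcal W(d)^2$ for some $c\neq0$?

### Previous results

For abelian $\mathfrak g$, (E) is Artin's theorem. The general noncommutative results I know of are strict Positivstellensätze.

- Schmüdgen [S1] proved (W$_d$) when $a\ge\varepsilon>0$, the degree of $a$ is divisible by four, and its top-degree symbol vanishes only at the origin.
- He proved an analogue for strictly positive elliptic elements of $U$ [S2]. He also proved versions for $\mathcal W(1)$ and the $ax+b$ algebra under other strictness and nondegeneracy assumptions [S4].
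- Related results are due to Cimprič [C] and Nahas [N].

Schmitt and Schötz [ScS] recently proved a real Nullstellensatz for nilpotent $\mathfrak g$, which concerns ideals rather than positivity. Counterexamples to Artin-type statements are known for certain central simple algebras [KU, SS]. To my knowledge, (E) and (W$_1$) were both open.

### New results

**Theorem A.** Let $G$ be a connected semisimple Lie group with finite centre such that $\mathfrak g_{\mathbb C}$ has rank at least $2$. There is a central hermitian $a\in U$ such that

1. $d\pi(a)\ge1$ for every irreducible unitary representation $\pi$ of $G$;
2. $\sum_jc_j^*ac_j\notin\Sigma U^2$ whenever $c_1,\dots,c_k\in U$ are not all zero.

Thus (E) has a negative answer, even for strictly positive elements. Section 2 contains explicit counterexamples.

**Theorem B.** For $0\ne a=a^*\in\mathcal W(1)$, the following are equivalent.

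- (a) $a\ge0$ on a subspace of finite codimension in $\mathcal S(\mathbb R)$.
- (b) Every point of $\mathbb R\cup\{\infty\}$ has a punctured neighbourhood $V$ such that $a\ge0$ on $C_c^\infty(V)$.
- (c) The order of $a$ is even, say $2m$, and $qaq=\sum_{j=0}^m b_j^*b_j$ for some $0\ne q\in\mathbb R[x]$ and $b_j\in\mathcal W(1)$.
- (d) $c^*ac\in\Sigma\mathcal W(1)^2$ for some $0\neq c\in\mathcal W(1)$.

Thus (W$_1$) has a positive answer. Multiplication by $q$ is injective on $L^2(\mathbb R)$, so the stronger version with a kernel condition in [S3, §4.1] also holds.

**Corollary C.** Problem (E) has a positive answer for the $ax+b$ group.

I do not settle (W$_d$) for $d\ge2$. Nor do I decide (E) for $SU(2)$ or for semisimple groups with infinite centre.

### Method

The starting point is the formal GNS method of Bordemann, Neumaier and Waldmann [BNW]. They measure positivity in the ordered ring $\mathbb R[[\lambda]]$, by the sign of the lowest coefficient. This requires neither convergence nor a quantization condition. They obtain WKB states by applying a gauge automorphism and then integrating over configuration space.

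For Theorem A, we use formal positivity along coadjoint orbits that violate the quantization condition. The resulting ordering respects sums of squares but is invisible to unitary representations. It is a $*$-ordering of the kind studied by Marshall [M].

For Theorem B, we show that the lowest coefficients of WKB states detect all local obstructions. We then glue local certificates by adding total derivatives. Adding total derivatives is Legendre's device, known in control theory as the use of storage functions [WT].

## 2. Orderings from formal deformation

For a basis $X_1,\dots,X_n$ of $\mathfrak g$, put $x_j=-iX_j$. Identify the symbol of $x_j$ with the function $\xi\mapsto\xi(X_j)$ on $\mathfrak g^*$. Hermitian elements of $U$ then have real principal symbols.

**Proposition 2.1.** Let $z_1,\dots,z_p\in U$ be central and hermitian, with degrees $d_j$ and principal symbols $\sigma_j$. Suppose the differentials $d\sigma_j$ are linearly independent at $\xi\in\mathfrak g^*$. Let
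$$c_j(t)=\sigma_j(\xi)t^{d_j}+(\text{terms of degree}<d_j)$$
be real polynomials. Then there is a map $\ell:U\to\mathbb C$, vanishing only at $0$, such that

1. $\ell(bb')=\ell(b)\ell(b')$ and $\ell(b^*)=\overline{\ell(b)}$;
2. if $\ell(b)>0$ and $\ell(b')>0$, then $\ell(b+b')>0$;
3. if $f$ is a polynomial with $f(c(t))\not\equiv0$, then $\ell(f(z))$ is the leading coefficient of $f(c(t))$.

*Proof.* Choose the basis so that $d\sigma_j(\xi)=X_j$ for $j\le p$. Adjoin a central hermitian variable $\lambda$, and put $y_j=\lambda x_j-\xi(X_j)$. Let $R\subset U[\lambda]$ be generated by $\lambda$ and the $y_j$. By the Poincaré–Birkhoff–Witt theorem, the ordered monomials $\lambda^ky^\beta$ form a basis of $R$. Each commutator $[y_j,y_k]$ is $\lambda$ times an affine function of $y$.

Give each $y_j$ weight $1$ and give $\lambda$ weight $3$. Reordering a monomial produces only corrections of higher weight. Hence weight defines a $*$-invariant decreasing algebra filtration, whose graded algebra is the commutative ring $\mathbb C[\lambda,y]$. Let $\widehat R\supset R$ be the completion.

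The elements
$$u_j=\lambda^{d_j}\bigl(z_j-c_j(1/\lambda)\bigr)\in R$$
are central and hermitian. Modulo $\lambda$ they equal $\sigma_j(\xi+y)-\sigma_j(\xi)$. So $u_j=y_j$ up to terms of weight at least $2$. Every element of $\widehat R$ is therefore uniquely a formal series in the monomials
$$m_e=u^\alpha\lambda^k y_{p+1}^{\beta_{p+1}}\cdots y_n^{\beta_n},\qquad e=(\alpha,k,\beta).$$

Order the exponents $e$ lexicographically. This is a well-ordering compatible with addition. Since $R/\lambda R$ is commutative,
$$m_em_{e'}-m_{e+e'}\in u^{\alpha+\alpha'}\lambda^{k+k'+1}R,\qquad m_e^*-m_e\in u^\alpha\lambda^{k+1}R.$$
Because $u$ and $\lambda$ are central, the expansions of these errors contain only exponents greater than $e+e'$ and $e$, respectively.

For $0\ne b\in U$, choose $M\ge\deg b$. Define $\ell(b)$ as the coefficient of the least monomial occurring in $\lambda^Mb\in R$. This does not depend on $M$. The last display gives (1). Property (2) holds because positive lowest coefficients cannot cancel.

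Finally, $z_j=c_j(1/\lambda)+\lambda^{-d_j}u_j$. For large $M$ we get
$$\lambda^Mf(z)\in\lambda^Mf(c(1/\lambda))+\sum_ju_j\,\mathbb C[u,\lambda].$$
Monomials with $\alpha=0$ come first in the ordering, which proves (3). ∎

Every nonzero sum of hermitian squares has $\ell>0$. If $\ell(a)<0$, then $\ell(\sum c_j^*ac_j)<0$ unless all $c_j$ vanish. Hence:

> **(2.1)** If $f$ is real and $f(c(t))<0$ for large $t$, then $a=f(z)$ has property (2) of Theorem A.

**Example 2.2.** Take $G=SU(2)\times SU(2)$. For each factor let $z_k=4(J_1^2+J_2^2+J_3^2)+1$, where the $J$'s are its hermitian spin generators. This element acts by $n^2$ in the irreducible representation of dimension $n$. Put
$$h=16(z_1-z_2)^2-8(z_1+z_2)+1,\qquad a=2h^2-1.$$
In every irreducible representation $h$ acts by an odd integer, so $a\ge1$.

Choose $\xi$ with $\sigma_1(\xi)=\sigma_2(\xi)=1$, and take $c(t)=(t^2,(t+\frac12)^2)$. Then $h(c(t))=0$, so $\ell(a)=-1$. By (2.1), this already disproves (E).

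**Example 2.3.** Take $G=SU(2)\ltimes\mathbb R^3$, with $z_1=P\cdot P$ and $z_2=J\cdot P$. By the Wigner–Mackey classification, $z_2\in\frac12\sqrt{z_1}\,\mathbb Z$ in every irreducible unitary representation. So $a=z_2^2(4z_2^2-z_1)$ is nonnegative in all of them.

Take $\xi$ with $|P|=1$ and $J=0$, and take $c(t)=(t^2,t/4)$. Then $a(c(t))=-3t^4/64$, so (E) fails for this group too.

## 3. Proof of Theorem A

### Standard facts

Let $\mathfrak h=\mathfrak t\oplus\mathfrak a$ be a maximally compact Cartan subalgebra. Put $l=\dim\mathfrak h\ge2$ and $r=\dim\mathfrak t\ge1$. Let $L$ be the root lattice, $E\subset\mathfrak h_{\mathbb C}^*$ its real span, and $W$ the Weyl group. Real parts are taken with respect to $E$.

The subspace $V_0=i\mathfrak t^*\subset E$ is rational, and no root is orthogonal to it. Also $i\mathfrak h^*=V_0\oplus iV_0^\perp$.

Choose real homogeneous generators $\sigma_1,\dots,\sigma_l$ of the invariant polynomials on $\mathfrak g^*$. Their differentials are independent at every regular element, meaning one whose centralizer has dimension $l$ [K]. Embed $\mathfrak h^*$ in $\mathfrak g^*$ by the Killing form, and put
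$$\Phi(\Lambda)=\bigl(\sigma_j(-i\Lambda)\bigr)_{j\le l}.$$
The map $\Phi:\mathfrak h_{\mathbb C}^*\to\mathbb C^l$ is finite, and its fibres are the $W$-orbits. The Harish-Chandra isomorphism commutes with $*$. It therefore gives central hermitian elements $z_j$, with symbols $\sigma_j$, such that $z$ acts by $\Phi(\Lambda)$ at infinitesimal character $\Lambda$.

We use the following consequence of the Langlands classification and the theory of discrete series [BW, Ch. IV; Wa]. Every irreducible unitary representation is infinitesimally a subquotient of some $\operatorname{Ind}_{MAN}^G(\delta\otimes e^\nu)$, with $\delta$ in the discrete series of $M$. Boundedness of matrix coefficients lets us take $|\operatorname{Re}\nu|\le C$, with $C$ depending only on $G$. The infinitesimal character is $\Lambda_\delta+\nu$ on a Cartan subalgebra $\mathfrak t'\oplus\mathfrak a'$. Here $\dim\mathfrak t'\le r$, and $\Lambda_\delta$ is, up to a $\rho$-shift, the differential of a character of the torus $\exp\mathfrak t'$.

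The centre of $G$ is finite, and there are finitely many conjugacy classes of Cartan subalgebras. So there are subspaces $V_1,\dots,V_k\subset E$ of dimension at most $r$, and an integer $N$, with this property: every parameter $\Lambda$ of a unitary infinitesimal character satisfies
$$\operatorname{Re}\Lambda\in\mathcal Z:=\bigcup_{j=1}^k\Bigl((V_j\cap N^{-1}L)+\{v\in V_j^\perp:|v|\le C\}\Bigr).\tag{3.1}$$
For compact $G$, this is just the integrality of highest weights.

### Step 1: a line avoiding the unitary parameters

We construct $\Lambda(t)=\mu+t\Lambda_0$, with $\mu,\Lambda_0\in i\mathfrak h^*$, such that

- $\operatorname{dist}(\operatorname{Re}\Lambda(t),\mathcal Z)\ge\varepsilon>0$ for all real $t$ with $|t|\ge t_0$;
- $(\Lambda_0,\Lambda_0)$ is real and nonzero;
- $-i\Lambda_0$ is the semisimple part of a regular element $\xi\in\mathfrak g^*$.

*Suppose $r\ge2$.* No $V_j\ne V_0$ contains $V_0$. So we can choose a regular $\Lambda_0\in V_0\cap L$ outside all these $V_j$. The image of $V_0\cap N^{-1}L$ in the nonzero space $V_0/\mathbb R\Lambda_0$ is discrete. Choose $\mu\in V_0$ whose class is outside this image.

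The line then has positive distance from the pieces of (3.1) with $V_j=V_0$. The distance from $\Lambda(t)$ to each other piece tends to infinity with $|t|$. Take $\xi=-i\Lambda_0$.

*Suppose $r=1$.* Then $\mathfrak g$ is $\mathfrak{sl}_2(\mathbb C)$ or $\mathfrak{sl}_3(\mathbb R)$. Choose $\mu\in V_0\setminus N^{-1}L$ at distance greater than $C+1$ from every $V_j\ne V_0$. Choose $0\ne\Lambda_0\in iV_0^\perp$. Then $\operatorname{Re}\Lambda(t)=\mu$ has positive distance from $\mathcal Z$.

For $\mathfrak{sl}_2(\mathbb C)$, the element $-i\Lambda_0$ is regular. For $\mathfrak{sl}_3(\mathbb R)$, it corresponds to a nonzero multiple of $\operatorname{diag}(1,1,-2)$. Adding the matrix unit $E_{12}$ gives a regular $\xi$.

In both cases $c(t)=\Phi(\Lambda(t))$ and $\xi$ satisfy the hypotheses of Proposition 2.1.

### Step 2: a separating polynomial

Put
$$Y=\mathbb R^l\cap\Phi\bigl(\{\Lambda:\ |\operatorname{Re}(w\Lambda-\Lambda(t))|\ge\varepsilon\text{ for all }w\in W\text{ and all real }|t|\ge t_0\}\bigr).$$
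This set is semialgebraic, and it is closed because $\Phi$ is proper. By (3.1), it contains the value of $z$ in every irreducible unitary representation. It contains no $c(t)$ with $t$ real and $|t|\ge t_0$.

The set $c(\mathbb C)$ is a closed algebraic curve defined over $\mathbb R$. Let $q$ be the sum of the squares of a finite set of real generators of its ideal. Let $g$ be the real polynomial with
$$g(\Phi(\Lambda))=(\Lambda,\Lambda)/(\Lambda_0,\Lambda_0).$$
Then $g(c(t))$ is a monic real quadratic in $t$. Choose $T>0$ so large that, for $t\in\mathbb C$, the condition $g(c(t))\in[T,\infty)$ forces $t$ to be real with $|t|\ge t_0$.

It follows that $q>0$ on $Y\cap\{g\ge T\}$. A continuous semialgebraic function on a closed semialgebraic set has polynomial growth [BCR, Prop. 2.6.2]. So $g(v)/q(v)\le M(1+|v|^2)^M$ on this set, for some positive integer $M$. Define
$$f(v)=M(1+|v|^2)^Mq(v)-g(v)+T+1.$$
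Then $f\ge1$ on $Y$, while $f(c(t))=-t^2+O(t)$. By (2.1), the element $a=f(z)$ proves Theorem A. ∎

## 4. WKB positivity and formal factorization

Let $K=\mathbb C((x))$ and $\mathcal P=\bigcup_s\mathbb C((x^{1/s}))$. Let $\mathcal Q$ be the complex span of the negative rational powers of $x$. Let $\Omega$ be the differential ring of finite sums of expressions
$$e^Qx^\alpha h,\qquad Q\in\mathcal Q,\ \alpha\in\mathbb C,\ h\in\mathcal P.$$

We use three standard facts from the formal theory of differential equations [PS, Ch. 3].

- $\Omega$ is the direct sum of its parts with fixed $Q$.
- $\Omega$ is a domain, and its fraction field has field of constants $\mathbb C$.
- Every operator of positive order in $K[\partial]$ annihilates some nonzero $e^Qx^\alpha h$.

Complex conjugation acts on $\Omega$, treating $x$ as positive. On operators, put $f^*=\bar f$ and $\partial^*=-\partial$.

### The WKB test

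The operator $\theta=-i(x\partial+\frac12)$ is hermitian and satisfies $\theta x^\kappa=x^\kappa(\theta-i\kappa)$. Every nonzero $a\in\mathcal P[\partial]$ has a unique expansion
$$a=\sum_{\kappa\ge\mu}x^{\kappa/2}p_\kappa(\theta)x^{\kappa/2},\qquad p_\mu\ne0,$$
with polynomials $p_\kappa$ of bounded degree. Put $I(a)=p_\mu$. If $a$ is hermitian, all the $p_\kappa$ are real.

For $c\ne0$, write $x^{\mu/2}c=(g(\theta)+\text{higher terms})\,x^\beta$ with $g\ne0$. Then
$$I(c^*ac)=\bar g\,g\,I(a).\tag{4.1}$$

Put $a_Q=e^{-Q}ae^Q$. If $\bar Q=-Q$, then $a\mapsto a_Q$ is a $*$-automorphism. For $a\in K[\partial]$, let $\check a$ be its image under $(x,\partial)\mapsto(-x,-\partial)$.

**Definition.** A nonzero hermitian $a\in K[\partial]$ is *WKB-positive* if $I(a_Q)$ and $I(\check a_Q)$ are nonnegative on $\mathbb R$ for all $Q\in\mathcal Q$ with $\bar Q=-Q$.

By (4.1):

> **(4.2)** For $0\ne c\in K[\partial]$, a hermitian operator $a$ is WKB-positive if and only if $c^*ac$ is.

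**Lemma 4.1.** Suppose $0\ne a=a^*$ has coefficients meromorphic at $0$ and is nonnegative on test functions supported in some punctured neighbourhood of $0$. Then $a$ is WKB-positive.

*Proof.* Let $\bar Q=-Q$, and let $\mu$ be the lowest exponent of $a_Q$. For $\chi\in C_c^\infty(0,\infty)$, put
$$\varphi_\lambda=e^Qx^{-\mu/2}\lambda^{-1/2}\chi(x/\lambda).$$
Since $\theta$ commutes with dilations, as $\lambda\downarrow0$ we have
$$0\le\langle a\varphi_\lambda,\varphi_\lambda\rangle=\langle I(a_Q)(\theta)\chi,\chi\rangle+o(1).$$
The unitary change of variable $x=e^s$ turns $\theta$ into $-i\,d/ds$. The Fourier transform now gives $I(a_Q)\ge0$ on $\mathbb R$. The same argument applies to $\check a$. ∎

### The Lagrange form

For $P\in\Omega[\partial]$ there is a unique expression $B_P(u,v)=\sum\beta_{jk}\bar u^{(j)}v^{(k)}$ satisfying the formal identity
$$B_P(u,v)'=\bar u\,Pv-\overline{P^*u}\,v.$$
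It vanishes when $P$ has order zero, and
$$B_{PR}(u,v)=B_P(u,Rv)+B_R(P^*u,v).\tag{4.3}$$
If $P$ is monic of order $r$, then $(\beta_{jk})$ is an invertible $r\times r$ matrix. Indeed, its entries vanish for $j+k\ge r$ and equal $\pm1$ for $j+k=r-1$.

For $P=x^{\kappa/2}p(\theta)x^{\kappa/2}$ with $p$ real,
$$B_P(x^{-1/2+i\vartheta},x^{-1/2+i\eta})=-i\,p\bigl[\eta-\tfrac{i\kappa}2,\ \bar\vartheta+\tfrac{i\kappa}2\bigr]\,x^{\kappa+i(\eta-\bar\vartheta)}.\tag{4.4}$$
Here $p[s,t]=(p(s)-p(t))/(s-t)$ and $p[s,s]=p'(s)$. When the exponent is nonzero, (4.4) follows by differentiation. The remaining case follows because the coefficient is polynomial in $\eta$ and $\bar\vartheta$.

**Proposition 4.2.** Every WKB-positive $a\in K[\partial]$ equals $b^*b$ for some $b\in K[\partial]$.

*Proof.* If $a$ has order zero, it is a real Laurent series of even valuation with positive lowest coefficient. Hence it is a square.

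Otherwise it suffices to write $a=c^*a_1c$ with $c$ of positive order. Then $a_1$ is hermitian and, by (4.2), WKB-positive, so induction applies.

*Step 1: choosing a solution.* Let $\varrho$ be the automorphism of $\Omega$ given by $x^\alpha\mapsto e^{\pi i\alpha}x^\alpha$, applied also inside $Q$ and $h$. It anticommutes with $\partial$, carries $a$ to $\check a$, and satisfies $\overline{\varrho u}=\varrho^{-1}\bar u$. The monodromy $\gamma=\varrho^2$ commutes with $\partial$, and its fixed field in $\mathcal P$ is $K$.

Choose a nonzero solution $e^Qx^\alpha h$ of $a$. Suppose $\bar Q=-\gamma^kQ$ for some integer $k$. Then $\overline{\varrho^kQ}=-\varrho^kQ$. Our hypothesis and conclusion are invariant under $a\mapsto\check a$, so we may apply $\varrho^k$. We may therefore assume that one of the following holds:

- (i) $\bar Q\ne-\gamma^kQ$ for every $k$;
- (ii) $\bar Q=-Q$.

Let $r\ge1$ be minimal with $\gamma^rQ=Q$, so that $Q\in\mathbb C[x^{-1/r}]$. With $\mu$ the lowest exponent of $a_Q$, write
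$$\tilde a=x^{-\mu/2}a_Qx^{-\mu/2}=p(\theta)+\sum_{k\ge1}x^{k/(2r)}p_k(\theta)x^{k/(2r)}.$$
The polynomial $p=I(a_Q)$ is nonconstant, because $\tilde a$ annihilates $x^{\alpha+\mu/2}h$.

Choose a root $\vartheta$ of $p$ with least imaginary part. Then $p(\vartheta-ik/r)\ne0$ for all $k\ge1$. The Frobenius recursion gives a solution
$$w=x^{-1/2+i\vartheta}\Bigl(1+\sum_{k\ge1}w_kx^{k/r}\Bigr)$$
of $\tilde a$. Put $u=e^Qx^{-\mu/2}w$. Then $au=0$, and $\gamma^ru$ is a nonzero scalar multiple of $u$.

The solutions $u,\gamma u,\dots,\gamma^{r-1}u$ have distinct exponential parts. So they span an $r$-dimensional $\gamma$-invariant space $\mathcal N$.

*Step 2: $B_a$ vanishes on $\mathcal N$.* The element $B_a(\gamma^ju,\gamma^ku)$ has derivative zero, so it lies in $\mathbb C$. Its exponential part is $\gamma^{-j}\bar Q+\gamma^kQ$. Hence it vanishes unless this part is zero. This settles case (i).

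In case (ii), the exponential part is zero only when $k\equiv-j\pmod r$. Since
$$B_a(\gamma^ju,\gamma^{-j}u)=\gamma^{-j}B_a(u,u),$$
it suffices to show $B_a(u,u)=0$. By (4.3) and (4.4),
$$B_a(u,u)=B_{\tilde a}(w,w)=x^{-2\operatorname{Im}\vartheta}\bigl(-i\,p[\vartheta,\bar\vartheta]+O(x^{1/r})\bigr).$$
As $p$ is real, $\operatorname{Im}\vartheta\le0$. If $\operatorname{Im}\vartheta<0$, this series has no constant term. If $\vartheta$ is real, its constant term is $-ip'(\vartheta)$, which vanishes because $p\ge0$ on $\mathbb R$. In both cases the constant $B_a(u,u)$ is zero.

*Step 3: factorization.* Define a monic operator $c$ of order $r$ by the quotient of Wronskians
$$cv=\frac{\operatorname{Wr}(u,\dots,\gamma^{r-1}u,v)}{\operatorname{Wr}(u,\dots,\gamma^{r-1}u)}.$$
The exponential factors and complex powers cancel, so its coefficients lie in $\mathcal P$. They are $\gamma$-invariant, so $c\in K[\partial]$.

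By division with remainder, every operator in $K[\partial]$ annihilating $\mathcal N$ is right divisible by $c$. In particular $a=ec$ for some $e\in K[\partial]$. For $v_1,v_2\in\mathcal N$, Step 2 and (4.3) give
$$0=B_a(v_1,v_2)=B_c(e^*v_1,v_2).$$
The matrix of $B_c$ and the Wronskian matrix of $\mathcal N$ are invertible over the fraction field of $\Omega$. Therefore $e^*v_1=0$ for all $v_1\in\mathcal N$. Hence $e^*=a_1^*c$ for some $a_1\in K[\partial]$, and $a=c^*a_1c$. ∎

## 5. Positive Gram matrices

Work over a differential field containing $\mathbb C$, with a compatible conjugation. A hermitian matrix $G=(G_{jk})_{0\le j,k\le m}$ is a *Gram matrix* of $a$ if
$$a=\sum_{j,k}(\partial^j)^*G_{jk}\partial^k.$$
We identify $G$ with the form $\sum\bar u^{(j)}G_{jk}u^{(k)}$ on jets.

For $S=(S_{jk})_{0\le j,k<m}$, extended by zero to other indices, put
$$(DS)_{jk}=S_{jk}'+S_{j-1,k}+S_{j,k-1}.$$
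This is the matrix of the total derivative of the form $S$.

**Lemma 5.1.** A hermitian operator of order at most $2m$ has a Gram matrix $G$. Its Gram matrices are exactly the matrices $G+DS$ with $S$ hermitian.

*Proof.* For existence, remove leading terms successively and then take the hermitian part. The matrix $DS$ represents the zero operator, because $f'+\partial^*f+f\partial=0$.

Conversely, encode a matrix as the polynomial $\sum G_{jk}z^jw^k$, so that $DS=S'+(z+w)S$. If a matrix represents zero, its top homogeneous part vanishes at $(-1,1)$. That part is therefore $(z+w)S_0$, where $S_0$ has degree less than $m$ in each variable. Subtract $DS_0$ and repeat. Finally, take the hermitian part of the resulting $S$. ∎

From now on let $m\ge1$. Given $G$, call a smooth hermitian matrix function $S$ *admissible* wherever $G+DS$ is positive definite.

**Lemma 5.2.** Let $G$ be a Gram matrix, meromorphic at $0$, of a WKB-positive operator $a$ of order $2m$. Some Laurent polynomial matrix $S$ is admissible on a punctured neighbourhood of $0$.

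*Proof.* We first record a fact about any fixed linear system $Z'+BZ=f$ over $K$. There is a constant $C$ such that, whenever $f=O(x^n)$ with $n$ large, the system has a solution $Z=O(x^{n-C})$. Indeed, the cyclic vector lemma [PS, Ch. 2] reduces the system to a scalar equation $Pz=g$, with bounded loss of valuation. We have $Px^k=p(k)x^{k+d}+\cdots$ for a fixed $d$ and a nonzero polynomial $p$. Beyond the integer roots of $p$, the equation can be solved recursively.

By Proposition 4.2, $a=b^*b$ with $b\in K[\partial]$ of order $m$. Use the jet coordinates $y=(u,\dots,u^{(m-1)})$ and $v=bu$. Then $y'=Ay+fv$ for a matrix $A$ and a vector $f$ over $K$. For large $n$, solve
$$S_1'+A^*S_1+S_1A=x^{2n}\mathbf 1,\qquad S_1=O(x^{2n-C}).$$
Taking the hermitian part, we may assume $S_1$ is hermitian. Now
$$|v|^2+(y^*S_1y)'=|v|^2+|x^ny|^2+2\operatorname{Re}(y^*S_1f\,v).$$
For large $n$, this form has matrix $\mathbf 1+O(x)$ in the coordinates $(x^ny,v)$.

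By Lemma 5.1, there are thus a hermitian $S$ and an invertible $T$ over $K$ with
$$T^*(G+DS)T=\mathbf 1+O(x).$$
This relation persists when $S$ and $T$ are truncated at sufficiently high order. Its left side is then meromorphic, hence positive definite for small real $x\ne0$. ∎

The next lemma is a pointwise form of Hardy's inequality.

**Lemma 5.3.** Suppose $G$ is smooth, with $G_{mm}>0$, near a compact interval $J$. There are $\delta>0$ and a hermitian Laurent polynomial matrix $H(s)$ such that

1. for each $\tau_0\in J$, the function $H(\tau-\tau_0)$ is admissible on $0<|\tau-\tau_0|<\delta$;
2. all eigenvalues of $H(s)$ tend to $+\infty$ as $s\uparrow0$ and to $-\infty$ as $s\downarrow0$.

*Proof.* Put $s=\tau-\tau_0$, $y_j=s^{j-m}u^{(j)}$ and $y=(y_0,\dots,y_{m-1})$. Then
$$sy'+\tfrac12y=Ay+e\,y_m.$$
Here $e$ is the last basis vector, and $A$ is a constant real triangular matrix with diagonal entries $j-m+\frac12<0$. By Lyapunov's theorem, there is $P>0$ with $A^*P+PA=-\mathbf 1$.

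Let $H$ be the matrix of the form $-\varepsilon s\,y^*Py$, that is, $H_{jk}=-\varepsilon P_{jk}s^{j+k+1-2m}$. Property (2) follows from $|y_j|\ge|s|^{-1}|u^{(j)}|$ for $j<m$ and $|s|\le1$.

The form of $G+DH$ is
$$G_{mm}|y_m|^2+\varepsilon|y|^2-2\varepsilon\operatorname{Re}(y^*Pe\,y_m)+O(|s|)\bigl(|y|^2+|y_m|^2\bigr),$$
uniformly in $\tau_0\in J$. Choose $\varepsilon>0$ with $\varepsilon|Pe|^2<\min_JG_{mm}$. Then (1) holds for small $\delta$. ∎

## 6. Gluing, and the proof of Theorem B

Let $\mathbb T=\mathbb R/\pi\mathbb Z$ and $F=\mathbb C(\tan\tau)$. At each $\sigma\in\mathbb T$, use $\tau-\sigma$ as local coordinate.

**Proposition 6.1.** Suppose $a\in F[d/d\tau]$ is WKB-positive at every point of $\mathbb T$. Then $a$ has even order $2m$ and is a sum of $m+1$ hermitian squares of operators in $F[d/d\tau]$ of order at most $m$.

*Proof.* By Proposition 4.2, the order is even, and a Gram matrix $G$ over $F$ has $G_{mm}\ge0$ and $G_{mm}\not\equiv0$. A nonnegative rational function of one real variable equals $|g|^2$ for a complex rational function $g$. This settles $m=0$, so let $m\ge1$.

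*Step 1: joining admissible functions.* Suppose $S_-$ and $S_+$ are admissible on an interval and $S_+\ge S_-$ there. Let $\chi$ be a smooth nondecreasing function going from $0$ to $1$ inside the interval. For $S=(1-\chi)S_-+\chi S_+$ we have
$$G+DS=(1-\chi)(G+DS_-)+\chi(G+DS_+)+\chi'\begin{pmatrix}S_+-S_-&0\\0&0\end{pmatrix}>0.\tag{6.1}$$
So, moving to the right, we may always pass to a larger admissible function.

*Step 2: a global admissible function with poles.* Let $Z_0\subset\mathbb T$ be a nonempty finite set containing the poles of $G$ and the zeros of $G_{mm}$. For $\sigma\in Z_0$, Lemma 5.2 gives $S_\sigma$, admissible on a punctured neighbourhood of $\sigma$.

Consider an arc $(\sigma,\sigma')$ between consecutive points of $Z_0$. Choose a compact interval $J$ in this arc whose endpoints lie in the punctured neighbourhoods of $\sigma$ and $\sigma'$, respectively. Apply Lemma 5.3 to $J$. Subdivide $J$ by points $\tau_0<\dots<\tau_k$, including its endpoints, with gaps less than $\delta$. Put $H_j=H(\tau-\tau_j)$.

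Using (6.1) and Lemma 5.3(2), we pass

- from $S_\sigma$ to $H_0$ just to the left of $\tau_0$;
- from $H_{j-1}$ to $H_j$ just to the left of $\tau_j$, for $1\le j\le k$;
- from $H_k$ to $S_{\sigma'}$ just to the right of $\tau_k$.

Do this on every arc. We obtain a finite set $Z\supset Z_0$ and a function $S$, admissible on $\mathbb T\setminus Z$, that equals a Laurent polynomial near each point of $Z$.

*Step 3: rational approximation.* Put $\omega=\prod_{\sigma\in Z}\sin^2(\tau-\sigma)$. The least eigenvalue of $G+DS$ is at least its determinant divided by the $m$-th power of its trace. Near $Z$, this quotient is meromorphic. Hence there are $\kappa>0$ and an integer $M\ge0$ with
$$G+DS\ge\kappa\,\omega^M\mathbf 1\quad\text{on }\mathbb T\setminus Z.$$

Choose $n$ so that $\omega^nS$ is smooth on $\mathbb T$. Hermite interpolation at $Z$ gives a hermitian trigonometric polynomial matrix $P$ on $\mathbb T$ such that
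$$S=\omega^{-n}P+\omega^{M+1}R,$$
with $R$ smooth and hermitian on all of $\mathbb T$. Approximate $R$ in $C^1$ by a hermitian trigonometric polynomial matrix $R_1$, and put $S_1=\omega^{-n}P+\omega^{M+1}R_1$. Its entries lie in $F$, and
$$\|D(S-S_1)\|\le C\,\omega^M\|R-R_1\|_{C^1},$$
with $C$ independent of $R_1$. For a sufficiently good approximation, $G+DS_1$ is therefore positive definite on $\mathbb T\setminus Z$.

*Step 4: squares.* Gaussian elimination over $F$ gives $G+DS_1=T^*\operatorname{diag}(f_0,\dots,f_m)T$ with nonnegative $f_j\in F$. Write $f_j=|g_j|^2$. Since $G+DS_1$ is a Gram matrix of $a$,
$$a=\sum_{j=0}^mb_j^*b_j,\qquad b_j=g_j\sum_kT_{jk}(d/d\tau)^k.\qquad∎$$

**Proof of Theorem B.** The unitary map $\varphi\mapsto\varphi(\tan\tau)/\cos\tau$, for $|\tau|<\pi/2$, induces a $*$-isomorphism
$$\mathbb C(x)[\partial]\to F[d/d\tau],\qquad x\mapsto\tan\tau,\quad\partial\mapsto\cos\tau\,\frac d{d\tau}\,\cos\tau.$$
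It identifies $\mathbb R\cup\{\infty\}$ with $\mathbb T$.

(a)⇒(b). Suppose (b) fails at some point. Then there are infinitely many test functions with disjoint supports on which the quadratic form of $a$ is negative. The form is negative definite on their span, contradicting (a).

(b)⇒(c). By Lemma 4.1, $a$ is WKB-positive at every point of $\mathbb T$. Proposition 6.1 gives $a=\sum_{j=0}^m\tilde b_j^*\tilde b_j$ in $\mathbb C(x)[\partial]$, with each $\tilde b_j$ of order at most $m$. Let $q_0\in\mathbb R[x]$ be a common denominator of their coefficients, and put $q=q_0^{m+1}$. Then $b_j=\tilde b_jq$ lies in $\mathcal W(1)$, and $qaq=\sum b_j^*b_j$.

(c)⇒(a). The operator $a$ is nonnegative on $q\mathcal S(\mathbb R)$, which has finite codimension.

(c)⇒(d) is trivial.

(d)⇒(c). By Lemma 4.1, $c^*ac$ is WKB-positive at every point of $\mathbb T$. By (4.2), so is $a$. Now argue as in (b)⇒(c). ∎

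**Proof of Corollary C.** The enveloping algebra is the $*$-subalgebra $U\subset\mathcal W(1)$ generated by $x$ and $\theta$. The spaces $L^2(\mathbb R_\pm)$ carry irreducible unitary representations in which test functions are smooth vectors. A nonzero element $a$ that is nonnegative in both therefore satisfies (b).

Write $qaq=\sum b_j^*b_j$ as above, with each $b_j$ of order at most $m$. Since $\partial^kx^k$ is a polynomial in $\theta$, each $b_jx^m$ lies in $U$. Thus $c=qx^m\in U$ satisfies $c^*ac\in\Sigma U^2$. ∎
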